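\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs,fullpage}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Ff}{\mathbf{F}}
\newcommand{\Aa}{\mathbf{A}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\Gg}{\mathbf{G}}
\newcommand{\Dd}{\mathbf{D}}
\newcommand{\Ql}{\overline{\mathbf{Q}}_{\ell}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\mcL}{\mathscr{L}}
\newcommand{\mcF}{\mathscr{F}}
\newcommand{\mcN}{\mathscr{N}}
\newcommand{\mcH}{\mathscr{H}}
\newcommand{\musc}{\mu_{\mathrm{sc}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\divv}{div}
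\DeclareMathOperator{\SL}{\mathbf{SL}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Jacobian graphs: the semicircle law with a power saving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that the spectrum of the jacobian graph of a two-dimensional
  generalized jacobian of a curve of genus $1$ or $2$ over $\Ff_q$ is
  within Wasserstein distance $O(q^{-2/11})$ of the semicircle law. The
  implied constant is absolute, and nothing further is assumed about the
  curve, the modulus or the characteristic. For smooth test functions
  the error is $O(q^{-1/2})$, and this is optimal. The proof rests on
  polynomial bounds for the Betti numbers which control sums of the
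  M\"obius function over ray classes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In~\cite{ffkw}, Forey, Fres\'an, Kowalski and Wigderson use curves over
finite fields to construct regular graphs with $N$ vertices, degree
about $\sqrt N$, no subgraph $K_{2,3}$, and spectrum close to the
semicircle law. They prove the last property for a fixed curve over
growing extensions $k$ of its field of definition, with Wasserstein
distance $O(1/\log|k|)$; see~\cite[Th.\,1.2\,(4),\,(5)]{ffkw}. Their
result requires a divisibility condition in the jacobian. In genus~$1$,
it also requires a condition on either the trace of Frobenius or the set
of ramified characters. They expect that the latter always holds, and
that the true rate is a negative power of~$|k|$;
see~\cite[Rem.\,1.4\,(8),\,1.5\,(2)]{ffkw}.

In this paper we remove all these conditions and prove the expected
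power saving, uniformly in all parameters. We also find the optimal rate
for smooth test functions.

We work with the following data:
\begin{itemize}
\item a finite field $k$ with $q$ elements, of any characteristic $p$;
\item a smooth projective geometrically connected curve $C$ over $k$, of
  genus $g\in\{1,2\}$;
\item an effective divisor $\mfm$ on $C$ of degree $4-2g$, whose
  geometric points need not be rational;\footnote{\,The generalized
    jacobian also has dimension $2$ if $g=2$ and $\deg\mfm=1$. This
    deletes one element of the generating set and moves each eigenvalue
    by at most $1$, so Theorem~\ref{th-main} remains true.}
\item a divisor $\delta$ of degree $1$ on $X=C\setminus\mfm$.
\end{itemize}
The generalized jacobian $J=J_{\mfm}$ is a surface, and its first Betti
number is
\[
  b=\begin{cases}
    4&\text{if $g=2$,}\\
    3&\text{if $g=1$ and $\mfm$ is reduced,}\\
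    2&\text{if $g=1$ and $\mfm$ is a double point.}
  \end{cases}
\]

\begin{definition}[\cite{ffkw}]
  The \emph{jacobian graph} $\Gamma$ has vertex set $J(k)$, two vertices
  being adjacent when their sum is the class of $(x)-\delta$ for some
  $x\in X(k)$.
\end{definition}

This graph has $N=|J(k)|$ vertices and is regular of degree $d=|X(k)|$.
We assume $d\geq2$, which is automatic for large $q$, and put
\[
  \mu_\Gamma=\frac1{N-1}\sum_{\lambda}\delta_{\lambda/\sqrt{d-1}},
  \qquad
  \musc=\frac1\pi\sqrt{1-\frac{x^2}4}\,dx\quad\text{on }[-2,2].
\]
Here $\lambda$ runs with multiplicity over the eigenvalues of the
adjacency matrix, one copy of $d$ being omitted.

\begin{theorem}\label{th-main}
  Every jacobian graph as above has the following properties, with
  absolute implied constants.
  \begin{enumerate}
  \item The $1$-Wasserstein distance satisfies
    \[
      W_1(\mu_\Gamma,\musc)\ll q^{-2/(2b+3)}.
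    \]
    The exponent is $2/11$, $2/9$ or $2/7$ for $b=4$, $3$ or $2$.
  \item For every interval $I\subset\Rr$, we have
    $|\mu_\Gamma(I)-\musc(I)|\ll q^{-1/(b+2)}$.
  \item For every function $f$ of class $C^3$ on $\Rr$, we have
    \[
      \Bigl|\int f\,d\mu_\Gamma-\int f\,d\musc\Bigr|\ll
      q^{-1/2}\max_{0\leq j\leq3}\|f^{(j)}\|_\infty.
    \]
  \item Let $a=q+1-|C(k)|$. Then
    \[
      \int x^4\,d\mu_\Gamma-\int x^4\,d\musc=\frac aq+O\Bigl(\frac1q\Bigr).
    \]
    Consequently, for each fixed $(C,\mfm)$, there are infinitely many
    extensions $k'$ of $k$ over which
    $W_1(\mu_\Gamma,\musc)\gg|k'|^{-1/2}$, and the exponent in
    \emph{(3)} cannot be improved.
  \end{enumerate}
\end{theorem}

\begin{remark}
  We comment on the statement and on earlier work.
  \begin{enumerate}
  \item We do not determine the optimal exponent for $W_1$.
    Theorem~\ref{th-main} places it between $2/(2b+3)$ and $1/2$. To
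    reach $1/2$ by our method, one would need cancellation among the
    eigenvalues of Frobenius on a single cohomology group.

  \item The logarithmic rate in~\cite{ffkw} comes from combining the
    equidistribution theorem of Forey, Fres\'an and Kowalski~\cite{ffk}
    with an estimate of Kowalski and Untrau~\cite{ku}.
    Zurbuchen~\cite{zur} gives a criterion for a character to be
    unramified, which is the ingredient anticipated in~\cite{ffkw} for
    the qualitative statement in genus~$1$. We do not use it. Power
    savings were known for Kloosterman sums~\cite{nie} and the
    associated graphs~\cite{short}, where the characters are
    parameterized by an algebraic variety.

  \item The moments of the spectrum are sums of the M\"obius function
    over a ray class, and we bound the corresponding Betti numbers
    (Theorem~\ref{th-betti}). The outline follows Sawin's
    work~\cite{sawin} on $\Ff_q[t]$ with squarefree modulus. In
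    particular, the use of a compactification which is locally trivial
    at the boundary, of perversity, and of fixed point formulas for the
    Euler characteristic comes from there. Sawin bounds the cohomology
    above the middle degree by characteristic cycles. We instead study
    the singularities directly, and obtain a linear bound in every
    characteristic.

  \item Question~1.3 of~\cite{ffkw} asks whether jacobian graphs have
    independence number $O(N^{3/4-\eps})$ for some $\eps>0$.
    Proposition~\ref{pr-ind} shows that some of them do not, although
    Theorem~\ref{th-main} applies to them. Whether some infinite
    sequence satisfies this bound remains open.
  \end{enumerate}
\end{remark}

\subsection*{Notation}
All implied constants are absolute. We fix a prime $\ell\neq p$ and an
isomorphism $\Ql\simeq\Cc$. Cohomology is taken over $\bar k$ with
coefficients in $\Ql$, and Tate twists are omitted. We write $\Dd_V$ for
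the dualizing complex of a variety $V$; its stalk at $z$ is dual to the
local cohomology $H^*_z(V)$. If a symmetric group acts on a graded vector
space $H$, then $H^{\sgn}$ is its sign part and $h(H)$ is the total
dimension of $H^{\sgn}$. Perverse sheaves are as in~\cite{bbd}.

\section{Jacobian graphs: spectrum and M\"obius sums}\label{sec-spec}

For generalized jacobians we refer to~\cite{serre}. Let $J^n$ be the
variety of classes of divisors of degree $n$ on $X$, modulo divisors of
functions congruent to $1$ modulo $\mfm$. Let $\pi\colon X^n\to J^n$ be
the sum map. If $g=1$, we denote by $G$ the kernel of $J\to\Pic^0(C)$. It
is a form of $\Gg_m$ if $b=3$, and is $\Gg_a$ if $b=2$.

The pencil $|K_C+\mfm|$ defines a separable double cover
$\varphi\colon C\to\Pp^1$, with involution $\iota$ and at most six
ramification points. If $g=1$, then $\mfm$ is one of its fibers. The
fibers contained in $X$ all have the same class $\kappa\in J^2(k)$. By
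Riemann--Roch, the map $X^{(2)}\to J^2$ has the following description:
\begin{equation}\label{eq-rr}
  \parbox{0.85\textwidth}{the preimage of $\kappa$ is $\varphi(X)$; the
    map is an isomorphism over $J^2\setminus\{\kappa\}$ if $g=2$; if
    $g=1$, it is an isomorphism away from the coset $\kappa+G$, and its
    image meets this coset only in $\kappa$.}
\end{equation}

Our main geometric result is proved in
Sections~\ref{sec-van}--\ref{sec-sing}.

\begin{theorem}\label{th-betti}
  Let $n=2m\geq4$ and $Y=\pi^{-1}(m\kappa)$, with its action of $\Sg_n$.
  Then $H^i_c(Y)^{\sgn}=0$ for $i\notin\{n-2,n-1\}$, and
  \[
    h(H^{n-2}_c(Y))\leq\binom{n+b-1}{b+1},\qquad
    h(H^{n-1}_c(Y))\ll n.
  \]
\end{theorem}

We now deduce Theorem~\ref{th-main}. It is trivial for bounded $q$, so we
assume that $q$ is large.

The group $P=\bigl(\bigsqcup_nJ^n(k)\bigr)/\langle\kappa\rangle$ contains
$J(k)$ with index $2$. For a character $\chi$ of $P$, put
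\[
  S(\chi)=\sum_{x\in X(k)}\chi(x),\qquad
  L(T,\chi)=\sum_{D\geq0}\chi(D)T^{\deg D},
\]
where $D$ runs over effective divisors on $X$. Call $\chi$
\emph{primitive} if it is non-trivial on $J(k)$ when $g=2$, or on $G(k)$
when $g=1$. All but $O(q)$ characters are primitive. For these, by Weil,
$L(T,\chi)$ is a polynomial of degree $2$ whose inverse roots have
modulus $\sqrt q$. Computing the coefficient of $T^2$
from~\eqref{eq-rr}, we find
\[
  L(T,\chi)=1+S(\chi)T+qT^2 .
\]
Hence $S(\chi)/\sqrt q\in[-2,2]$. Let $\nu$ be the distribution of this
number as $\chi$ runs over primitive characters. It is symmetric, since
the two extensions to $P$ of a character of $J(k)$ have opposite sums.

Define polynomials $U_n$ by
$U_n(2\cos\theta)=\sin((n+1)\theta)/\sin\theta$. They are orthonormal for
$\musc$.

\begin{proposition}\label{pr-weyl}
  For all $n\geq1$, we have
  \[
    \int U_n\,d\nu\ll\frac n{\sqrt q}+\frac{n^{b+1}}q.
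  \]
\end{proposition}

\begin{proof}
  The integral vanishes for odd $n$, so let $n=2m$. The coefficient of
  $T^n$ in $1/L(T,\chi)$ is $\sum_{\deg D=n}\mu(D)\chi(D)$, where $\mu$
  is the M\"obius function. For primitive $\chi$, it equals
  $q^mU_n(S(\chi)/\sqrt q)$.

  If $\chi$ is imprimitive but non-trivial on $J(k)$, then $g=1$ and
  $L(T,\chi)=\prod_{x\in\mfm}(1-\chi(x)T^{\deg x})$, so the coefficient
  has modulus at most $n+1$. For the two characters trivial on $J(k)$,
  the $L$-function is the zeta function of $X$ at $\pm T$, and the
  coefficient is $O(n^3q^{m+1/2})$. Since $N\asymp q^2$, orthogonality
  gives
  \[
    \int U_n\,d\nu\ll q^{-m}|\mathsf M_n|+n^3q^{-3/2},\qquad
    \mathsf M_n=\sum_{D\geq0,\ [D]=m\kappa}\mu(D).
  \]

  For $n=2$, counting split and inert fibers of $\varphi$ gives
  $\mathsf M_2=d-q+O(1)\ll\sqrt q$. Let $n\geq4$. The sign part of the
  direct image of $\Ql$ under $X^n\to X^{(n)}$ has trace function
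  $(-1)^n\mu$. So $\mathsf M_n$ is the alternating trace of Frobenius on
  $H^*_c(Y)^{\sgn}$. By Deligne~\cite{weil2}, the eigenvalues in degree
  $i$ have modulus at most $q^{i/2}$. Theorem~\ref{th-betti} therefore
  gives $\mathsf M_n\ll n^{b+1}q^{m-1}+nq^{m-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}, assuming
  Theorem~\ref{th-betti}]
  The spectrum of a sum graph is given by character
  sums~\cite[Prop.\,2.1]{ffkw}. Each pair of conjugate non-real
  characters of $J(k)$ contributes $\pm|S(\chi)|$, and each real
  character contributes one of these two numbers. Here $\chi$ is either
  extension to $P$. There are $O(q)$ real or imprimitive characters, and
  $|S(\chi)|\leq2\sqrt q$ unless $\chi$ is trivial on $J(k)$. Thus, up
  to an error $O(1/q)$ in total variation, $\mu_\Gamma$ is the dilate of
  $\nu$ by $\sqrt{q/(d-1)}=1+O(q^{-1/2})$. Both measures are supported
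  in $[-3,3]$. It therefore suffices to prove (1)--(3) for $\nu$.

  Write $x=2\cos\theta$ and $\alpha_n=\int\cos(n\theta)\,d(\nu-\musc)$.
  Since $2\cos n\theta=U_n(x)-U_{n-2}(x)$, with $U_{-1}=0$, we have
  $\alpha_n\ll nq^{-1/2}+n^{b+1}q^{-1}$.

  Suppose that $\phi(\theta)=f(2\cos\theta)$ has bounded derivative of
  order $s$, and let $R\geq1$ be an integer. By Jackson's theorem, the
  de la Vall\'ee Poussin mean of $\phi$ of order $R$ differs from $\phi$
  by $O(R^{-s}\|\phi^{(s)}\|_\infty)$. It has degree less than $2R$, and
  its Fourier coefficients are dominated by those of $\phi$. By the
  Cauchy--Schwarz inequality and Parseval's formula,
  \[
    \int f\,d(\nu-\musc)\ll\|\phi^{(s)}\|_\infty
    \Bigl(R^{-s}+\Bigl(\sum_{1\leq n\leq2R}
    \frac{|\alpha_n|^2}{n^{2s}}\Bigr)^{1/2}\Bigr).
  \]

  (1) For $s=1$, the last factor is
  $O(R^{-1}+R^{1/2}q^{-1/2}+R^{b+1/2}q^{-1})$. Take
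  $R\asymp q^{2/(2b+3)}$.

  (2) By the Erd\H os--Tur\'an inequality, the discrepancy is
  \[
    \ll R^{-1}+\sum_{1\leq n\leq R}\frac{|\alpha_n|}n
    \ll R^{-1}+Rq^{-1/2}+R^{b+1}q^{-1}.
  \]
  Take $R\asymp q^{1/(b+2)}$.

  (3) For $s=3$, the factor is $O(R^{-3}+q^{-1/2}+R^{5/2}q^{-1})$, since
  $b\leq4$. Take $R\asymp q^{1/5}$.

  (4) By~\eqref{eq-rr}, the equation $x_1+x_2=x_3+x_4$ in $J^2(k)$ has
  $\mathscr E=3d^2+O(d)$ solutions in $X(k)^4$. The fourth powers of all
  the eigenvalues add up to $N\mathscr E$. Since $d=q-a+O(1)$ and
  $N=q^2-aq+O(q)$, we get
  \[
    \int x^4\,d\mu_\Gamma=\frac{N\mathscr E-d^4}{(N-1)(d-1)^2}
    =3-\frac{d^2}N+O\Bigl(\frac1q\Bigr)=2+\frac aq+O\Bigl(\frac1q\Bigr).
  \]
  The fourth moment of $\musc$ is $2$. For a fixed curve, Dirichlet's
  approximation theorem gives infinitely many extensions $k'$ over which
  all Frobenius eigenvalues have argument close to $0$. Over these,
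  $a\geq|k'|^{1/2}$. We conclude by testing against a smooth compactly
  supported function equal to $x^4$ on $[-3,3]$.
\end{proof}

\section{Sign cohomology: vanishing}\label{sec-van}

In this section and the next two, we work over $\bar k$ and fix an even
integer $n=2m\geq4$. Put
\[
  K=(R\pi_!\Ql[n])^{\sgn},\qquad Y_y=\pi^{-1}(y)\quad(y\in J^n),
\]
so that $\mcH^i(K)_y=H^{n+i}_c(Y_y)^{\sgn}$.

In genus $1$ we need more notation. For $\bar y\in\Pic^n(C)$, let
$A\subset C^n$ be the fiber of the sum map over $\bar y$. It is a
translate of an abelian variety of dimension $n-1$, and any $n-1$
coordinates identify it with $C^{n-1}$. Put $A^\circ=A\cap X^n$.
Identifying the fiber of $J^n$ over $\bar y$ with $G$, we obtain from
$\pi$ a morphism $F\colon A^\circ\to G$, whose fibers are the $Y_y$. We
set
\[
  B=(RF_!\Ql[n-1])^{\sgn}.
\]

Let $x_0$ be a point of $\mfm$, and let $u$ be a rational function which
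is a uniformizer at $x_0$ and equals $1$ at the other point of $\mfm$, if
there is one. For $x$ near $x_0$, the divisors $(x)-\divv(u-u(x))$ are
prime to $\mfm$ and define a local section of $J^1\to C$. The class of
$\divv(u-u(x))$ in $G$ is, up to sign, $1/u(x)$ if $b=2$. If $b=3$, it is
$u(x)/(u(x)-1)$ or its inverse, according to which point of $\mfm$ was
chosen. Hence, near any point of $A$, we have
\begin{equation}\label{eq-local}
  F=F_0\prod_{i\in I}u_i^{\eps_i}\quad(b=3),\qquad\qquad
  F=F_0+\sum_{i\in I}\frac1{u_i}\quad(b=2).
\end{equation}
Here $I$ indexes the coordinates lying in $\mfm$, the $u_i$ are local
parameters for them, $\eps_i=\pm1$ records the point of $\mfm$, and $F_0$
is regular with values in $G$.

By a \emph{character sheaf} on a commutative algebraic group, we mean the
rank one sheaf attached to a character of its points over a finite field.

\begin{lemma}\label{lm-crit}
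  Let $H$ be $\Gg_a$, $\Gg_m$ or an elliptic curve, and let $Q$ be a
  constructible complex on $H$ defined over a finite field. Suppose that
  $H^i_c(H,Q\otimes\mcL)=0$ for $i\geq2$ and all character sheaves
  $\mcL$, and also for $i=1$ and all non-trivial $\mcL$. Then
  $Q\in{}^pD^{\leq0}$.
\end{lemma}

\begin{proof}
  Suppose that the top perverse cohomology sheaf of $Q$ is in degree
  $e\geq1$, and let $Q'$ be a simple quotient of it. If
  $Q'=\mcL^{-1}[1]$ for a character sheaf $\mcL$, then
  $H^{e+1}_c(H,Q\otimes\mcL)\neq0$, a contradiction.

  Otherwise $H^0_c(H,Q'\otimes\mcL)\neq0$ for all but finitely many
  $\mcL$. This follows from the Grothendieck--Ogg--Shafarevich formula
  or, for $\Gg_a$, from the Fourier transform. For all but finitely many
  $\mcL$, the twists of all perverse constituents of $Q$ have $H^*_c$
  concentrated in degree $0$. So $H^e_c(H,Q\otimes\mcL)\neq0$ for some
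  non-trivial $\mcL$, again a contradiction.
\end{proof}

We shall use the tannakian formalism on abelian
varieties~\cite[Ch.\,3]{ffk}. Modulo those of Euler characteristic zero,
perverse sheaves defined over finite fields form a tannakian category
under convolution. The dimension of an object is its Euler
characteristic, which we write $\chi$ from now on.

\begin{lemma}\label{lm-ell}
  If $g=1$, then $B$ is perverse for every $\bar y$.
\end{lemma}

\begin{proof}
  Since $F$ is affine, $B\in{}^pD^{\geq0}$. We check the hypotheses of
  Lemma~\ref{lm-crit}.

  Choose the origin $O$ of $C$ so that $\mfm\sim2(O)$. Let $\eta$ be a
  character of $G$ over a finite field. Extend it to the ray class
  group, pull back the resulting rank one sheaf to $X$, and let $M_\eta$
  be its extension by zero to $C$, shifted by $[1]$. Because of this
  shift, the convolution power $\Sym^nM_\eta$ corresponds to the sign
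  character, and
  \begin{equation}\label{eq-stalk}
    H^i_c(G,B\otimes\mcL_\eta)=\mcH^{i-1}(\Sym^nM_\eta)_{\bar y}.
  \end{equation}

  Suppose first that $\eta$ is trivial; we use the trivial extension.
  For a character sheaf $\mcL$ on $C$, the cohomology of
  $\Sym^nM_1\otimes\mcL$ is the $n$-th graded symmetric power of
  $H^*_c(X,\mcL)[1]$. The space $H^2_c(X,\mcL)$ sits in odd degree. It
  has dimension $1$ if $\mcL$ is trivial and vanishes otherwise.
  Lemma~\ref{lm-crit} gives $\Sym^nM_1\in{}^pD^{\leq0}$,
  so~\eqref{eq-stalk} vanishes for $i\geq2$.

  Now let $\eta$ be non-trivial and $M=M_\eta$. By the computation
  preceding~\eqref{eq-local}, $M$ is ramified at each point of $\mfm$,
  tamely if $b=3$ and with Swan conductor $1$ if $b=2$. Thus $M$ is
  simple and pure, with generic rank $\rk M=1$ and $\chi(M)=2$. All its
  twists by lisse sheaves of rank one have cohomology only in degree
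  $0$. By the K\"unneth formula and the decomposition theorem, each
  convolution power $M^{*j}$ is therefore a direct sum of simple
  perverse sheaves of positive Euler characteristic. By~\eqref{eq-rr},
  $\Lambda^2M$ is the skyscraper sheaf at $O$. So the tannakian group of
  $M$ is an irreducible subgroup of $\SL_2$. It is finite, or the
  normalizer of a maximal torus, or $\SL_2$.

  The Grothendieck--Ogg--Shafarevich formula, applied to a general stalk
  of a convolution, gives
  \[
    \rk(Q*Q')=\chi(Q)\rk Q'+\chi(Q')\rk Q .
  \]
  In particular $\rk M^{*j}=j2^{j-1}$. If the group were finite, there
  would be finitely many simple objects, and $\rk/\chi$ would be
  bounded. So the group is infinite.

  If it were the normalizer of a torus, there would be a non-trivial
  object $Q$ of order $2$ with $M*Q\simeq M$. The formula gives
  $\rk Q=0$, so $Q$ is the skyscraper sheaf at a point $\tau$ of order
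  $2$, and $M$ is invariant under translation by $\tau$. Then $\mfm$
  consists of two points exchanged by $\tau$. The sheaf descends to a
  tame sheaf of rank one on $C/\langle\tau\rangle$ which is ramified at
  exactly one point. No such sheaf exists.

  Hence the group is $\SL_2$, and $\Sym^nM$ is a simple perverse sheaf
  with $\chi=n+1>1$. It is not punctual, so~\eqref{eq-stalk} vanishes
  for $i\geq1$.
\end{proof}

\begin{proposition}\label{pr-van}
  We have $K\in{}^pD^{\geq0}$, and $K$ is perverse if $g=2$. For every
  $y$, the space $H^i_c(Y_y)^{\sgn}$ vanishes for $i\notin\{n-2,n-1\}$.
  For general $y$, it also vanishes for $i=n-1$.
\end{proposition}

\begin{proof}
  If $g=1$, then $\pi$ is affine, which gives the first assertion. The
  others follow from Lemma~\ref{lm-ell}, since $B$ is lisse near any
  point where $K$ is lisse.

  Let $g=2$. The sign part of the direct image of $\Ql$ on $C^{(n)}$ is
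  the extension by zero of a lisse sheaf on the complement of the
  discriminant divisor. The map $C^{(n)}\to J^n$ is a projective bundle,
  and the discriminant has positive degree on its fibers, because a
  pencil of divisors of degree $n$ always has a non-reduced member. The
  complement is therefore affine over $J^n$, and $K\in{}^pD^{\geq0}$.
  Since $\pi$ is proper, $K$ is self-dual and pure. It is thus a
  semisimple perverse sheaf.

  It remains to see that $K$ has no punctual summand. We have
  $K=\Sym^n(\Ql{}_{,C}[1])$. By a theorem of
  Katz~\cite[Th.\,11.1]{ffk}, also used in~\cite[Prop.\,5.2]{ffkw}, the
  geometric tannakian group of $\Ql{}_{,C}[1]$ contains $\SL_2$. So $K$
  has exactly one simple summand with non-zero Euler characteristic, and
  that characteristic is $n+1$. A simple punctual sheaf has Euler
  characteristic $1$.
\end{proof}

\section{Sign cohomology: the middle degree}

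\begin{proposition}\label{pr-rank}
  For every $y\in J^n$, we have
  $h(H^{n-2}_c(Y_y))\leq\binom{n+b-1}{b+1}$, with equality for general
  $y$.
\end{proposition}

\begin{proof}
  Since $K\in{}^pD^{\geq0}$, the sheaf $\mcH^{-2}(K)$ has no section
  supported on a proper closed subset of the smooth surface $J^n$. Its
  stalks therefore have dimension at most its generic rank $r_n$. By
  Proposition~\ref{pr-van}, $r_n$ is the Euler characteristic of
  $H^*_c(Y_y)^{\sgn}$ for general $y$.

  \medskip
  \textbf{Step 1.} \emph{Reduction to characteristic zero.} Take $y$
  general, so that $Y_y$ is smooth and, if $g=1$, the class $\bar y$
  contains no divisor supported on $\mfm$. Lift $(C,\mfm)$ to the Witt
  vectors $W$ of $\bar k$, preserving the multiplicities of $\mfm$. Lift
  $y$ to a point which is general in characteristic zero. We claim that
  the representation $H^*_c(Y_y)$ is the same in both characteristics.
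  If $g=2$, this is smooth and proper base change.

  If $g=1$, it suffices to show that the extension by zero of $\Ql$ from
  $Y_y$ to $A$ is locally acyclic over $W$. Formula~\eqref{eq-local}
  holds over $W$, and the $u_i$ are part of a coordinate system on $A$.
  Absorb $F_0$ and $y$ into one of the $u_i$. Near a boundary point,
  $Y_y$ is then \'etale locally the product of an affine space with
  \[
    \Bigl\{\prod u_i^{\eps_i}=1\Bigr\}\quad\text{or}\quad
    \Bigl\{\sum1/u_i=1\Bigr\}\quad\text{in }\Gg_m^I\subset\Aa^I.
  \]
  Each of these is the complement of a relative normal crossings divisor
  in a smooth $W$-scheme which is proper over $\Aa^I$. For the first,
  use a toric resolution. The second is the complement of a generic
  hyperplane arrangement; use its wonderful model~\cite{dp}, obtained by
  blowing up all strata. Local acyclicity follows.

  \medskip
  \textbf{Step 2.} \emph{Fixed points.} We now work over $\Cc$. Let
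  $\sigma\in\Sg_n$ have cycles of lengths $\lambda_1,\dots,\lambda_l$.
  Its trace on $H^*_c(Y_y)$ is the Euler characteristic of its fixed
  locus
  \[
    Y_\lambda=\Bigl\{x\in X^l\ \Big|\ \sum\lambda_ix_i=y\Bigr\}.
  \]
  We claim that
  \begin{equation}\label{eq-chi}
    (-1)^l\chi(Y_\lambda)=\begin{cases}
      2^{l-2}\sum_{i\neq j}\lambda_i^2\lambda_j^2&\text{if }b=4,\\
      2^{l-2}\sum_{i\neq j}\lambda_i\lambda_j^2&\text{if }b=3,\\
      (2^{l-1}-1)\sum_i\lambda_i^2&\text{if }b=2,
    \end{cases}
  \end{equation}
  where the first two sums are over ordered pairs. For $l=1$ both sides
  vanish, so let $l\geq2$.

  If $b=4$, then $Y_\lambda$ is smooth and projective with trivial
  normal bundle, so $\chi(Y_\lambda)=c_{l-2}(C^l)\cdot[Y_\lambda]$. Each
  pair $i<j$ contributes $(-2)^{l-2}$ times the degree of the map
  $(x,x')\mapsto\lambda_ix+\lambda_jx'$ from $C^2$ to the jacobian. This
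  degree is $2\lambda_i^2\lambda_j^2$.

  If $g=1$, define $A_\lambda\subset C^l$, $A^\circ_\lambda$ and $F$ as
  before, using the weighted sum. Then~\eqref{eq-local} holds with
  exponents $\eps_i\lambda_i$, or numerators $\lambda_i$. The boundary
  of $A^\circ_\lambda$ has normal crossings, and its closed strata are
  disjoint unions of abelian varieties. Only the zero-dimensional strata
  contribute to the Euler characteristic. As $\mfm$ has $b-1$ distinct
  points, we get
  \begin{equation}\label{eq-chia}
    \chi(A^\circ_\lambda)=(-1)^{l-1}(b-1)^{l-1}\sum_i\lambda_i^2.
  \end{equation}

  If $b=3$, resolve the indeterminacy of $F$ by blowing up boundary
  strata. By A'Campo's formula~\cite{acampo}, the Euler characteristic
  of a general fiber is $\sum m_E\chi(E^\circ)$. Here $E$ runs over the
  components of the zero divisor of $F$, with multiplicity $m_E$, and
  $E^\circ$ is $E$ minus the other boundary components. For exceptional
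  $E$, the variety $E^\circ$ is fibered in tori and contributes $0$.
  There is one other component for each $i$. It has $m_E=\lambda_i$, and
  $\chi(E^\circ)$ is given by~\eqref{eq-chia} with $\lambda_i$ omitted.
  This proves~\eqref{eq-chi}.

  If $b=2$, take $\mfm=2(O)$. Near the boundary,
  $F=\sum_I\lambda_i/u_i$ in suitable coordinates, and translating one
  of the $1/u_i$ trivializes the family of fibers. The form $dF$ is a
  constant multiple of $\sum\lambda_i\wp(x_i)dx_i$, restricted to
  $\sum\lambda_idx_i=0$. So the critical points are given by
  $x_i=\eps_ix_1$ and $jx_1=\bar y$, where $\eps_i=\pm1$, $\eps_1=1$ and
  $j=\sum\eps_i\lambda_i$. For general $\bar y$ we have $j\neq0$ and
  $\wp'(x_1)\neq0$ at each of them. The Hessian is proportional to
  $\sum\eps_i\lambda_idx_i^2$, which is then non-degenerate on
  $\sum\lambda_idx_i=0$. The number of critical points is
  $\sum_\eps j^2=2^{l-1}\sum\lambda_i^2$. Therefore
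  \[
    \chi(A^\circ_\lambda)=\chi(Y_\lambda)+(-1)^{l-1}2^{l-1}\sum\lambda_i^2,
  \]
  and~\eqref{eq-chi} follows from~\eqref{eq-chia}.

  \medskip
  \textbf{Step 3.} \emph{Averaging.} Since $\sgn(\sigma)=(-1)^l$, the
  number $r_n$ is the average of~\eqref{eq-chi} over $\Sg_n$. We use
  exponential generating series. The unmarked cycles, with weight $s$
  each, contribute $(1-T)^{-s}$. A marked cycle with weight $\lambda_i$
  contributes $T/(1-T)$, and one with weight $\lambda_i^2$ contributes
  $T/(1-T)^2$. For $b=4$, $3$, $2$, we find that $r_n$ is the
  coefficient of $T^n$ in
  \[
    \frac{T^2}{(1-T)^6},\qquad \frac{T^2}{(1-T)^5},\qquad
    \frac{T}{(1-T)^2}\Bigl(\frac1{(1-T)^2}-\frac1{1-T}\Bigr)
    =\frac{T^2}{(1-T)^4}
  \]
  respectively. Thus $r_n=\binom{n+b-1}{b+1}$.
\end{proof}

\section{Sign cohomology: singularities}\label{sec-sing}

It remains to prove that $h(H^{n-1}_c(Y))\ll n$ for $Y=Y_{m\kappa}$. We
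first reduce this to a local problem.

If $g=2$, let $\bar Z=C^n$, mapping to $J^n$, and put $\mcF=\Ql$ and
$e=2$. If $g=1$, let $\bar y$ be the image of $m\kappa$. Let $A'$ be the
blow-up of $A$ at the finitely many points with all coordinates in
$\mfm$. The boundary $A'\setminus A^\circ$ then has normal crossings. Let
$\bar Z$ be the closure of the graph of $F$ in $A'\times G$, mapping to
$G$. Let $\mcF$ be the extension by zero of $\Ql$ from $A^\circ$ to
$\bar Z$, and put $e=1$.

In both cases, $\bar Z$ is proper over a smooth base of dimension $e$.
Let $i\colon\bar Y\to\bar Z$ be the fiber over $m\kappa$, and set
\[
  \mcN=\operatorname{Cone}(i^*\mcF\to i^!\mcF[2e]).
\]
By Section~\ref{sec-van}, the sign part of the direct image of
$\mcF[n-2+e]$ is perverse, so its costalks lie in degrees at most $e$. By
proper base change, $H^{n-1}(\bar Y,i^!\mcF[2e])^{\sgn}=0$. Hence
\begin{equation}\label{eq-N}
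  h(H^{n-1}_c(Y))\leq h(H^*(\bar Y,\mcN)).
\end{equation}
On $Y$, the complex $\mcN$ is the cone of $\Ql\to\Dd_Y[4-2n]$. It
vanishes wherever $Y$ is a rational homology manifold.

We also recall a standard fact. Let $t$ be a function with zero fiber
$i$, and let $\mathscr G$ be a complex, with vanishing cycles
$\Phi_t\mathscr G$. Then
\begin{equation}\label{eq-cone}
  \operatorname{Cone}(i^*\mathscr G\to i^!\mathscr G[2])
  \simeq R\Gamma(\mathrm{inertia},\Phi_t\mathscr G)[1].
\end{equation}
The stalks of this cone are at most twice as large as those of
$\Phi_t\mathscr G$, and the same holds for sign parts.

\subsection{Two local lemmas}
A critical point is called \emph{non-degenerate} if the bilinear form
attached to the quadratic part of the function is non-degenerate.

\begin{lemma}\label{lm-node}
  Let $r\geq1$, and let $f$ be a function near $0$ in $\Aa^{2r+1}$, with
  coordinates $(z,t)$. Suppose that $f(0)=0$ and that $f(z,0)$ has a
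  non-degenerate critical point at $0$. Then $V'=\{f=0\}$ is \'etale
  locally either a rational homology manifold, or the product of a line
  with a quadric cone $\sum_{i\leq r}z_iz_{r+i}=0$. In both cases,
  $H^*_0(V')$ and $H^*_0(V'\cap\{t=0\})$ have dimension at most $3$.
\end{lemma}

\begin{proof}
  Put $Q=\sum z_iz_{r+i}$. By~\cite[Exp.\,XV, 1.3.2]{sga7}, $V'$ is
  locally $\{Q=0\}$ or $\{Q=t^j\}$ for some $j\geq1$. The local
  cohomology of the quadric cone has dimension $3$: there is the
  fundamental class, and two copies of the primitive cohomology of the
  projective quadric.

  In the second case we may assume $p\nmid j$, up to a universal
  homeomorphism. The variety is a weighted cone, so its local cohomology
  at $0$ is its compactly supported cohomology. It is a cyclic cover of
  $\Aa^{2r}$. The non-trivial characters of the covering group
  contribute nothing, because scaling $z_1,\dots,z_r$ trivializes $Q$
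  over $\Gg_m$. So the local cohomology is that of a smooth point.
\end{proof}

The next lemma controls a possibly non-isolated singularity by a
hyperplane section, as in the classical theory of Milnor fibers.

\begin{lemma}\label{lm-cubic}
  Let $r\geq2$, and let $\Sg_r$ act on $\Aa^{r+1}$, with coordinates
  $(z,t)$, by permuting $z_1,\dots,z_r$. Let $f$ be an invariant element
  of the henselian local ring at $0$. Suppose that $f(z,0)$ is a
  non-singular cubic form plus terms of higher order. Then
  $V'=\{f=0\}$ and $V=\{f=t=0\}$ satisfy
  \[
    h(H^*_0(V))+h(H^*_0(V'))\ll r.
  \]
\end{lemma}

\begin{proof}
  Express $f$ in terms of $t$ and the elementary symmetric functions,
  and lift it to an invariant function $\tilde f$ over $W$ with
  $\tilde f(z,0)=O(z^3)$. Near the origin, the map
  $(t,\tilde f)\colon\Aa^{r+1}_W\to\Aa^2_W$ is flat, and its non-smooth
  locus is quasi-finite over the base.

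  Write $\Phi_{x,\zeta}$ for the reduced cohomology of the Milnor fiber
  at $x$ over a geometric point $\zeta$ of the base. In this
  quasi-finite situation, these complexes commute with base change.
  Moreover, if $\zeta'$ specializes to $\zeta$, there is a distinguished
  triangle
  \[
    \Phi_{0,\zeta}\to\Phi_{0,\zeta'}\to\bigoplus_x\Phi_{x,\zeta'},
  \]
  where $x$ runs over the singular points of the Milnor fiber over
  $\zeta$; see~\cite[Prop.\,6.1]{org} and~\cite[Prop.\,2.8]{saito}.
  Vanishing cycles of isolated complete intersection singularities of
  dimension $r-1$ are concentrated in degree
  $r-1$~\cite[Cor.\,2.10]{ill}. So the triangle is a short exact
  sequence. We take for $\zeta'$ the generic point.

  First let $\zeta$ be the characteristic zero point of the zero
  section of $\Aa^2_W$. Blowing up $z=0$ resolves $\{\tilde f(z,0)=0\}$
  simultaneously over $W$, with a smooth cubic as exceptional divisor.
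  Hence $\Phi_{0,\zeta}=0$, the only singular point $x$ is $z=0$, and
  $H^*_0(V)$ is the same in both characteristics. It follows that
  $\Phi_{0,\zeta'}$ is the Milnor cohomology of $\tilde f(z,0)$ in
  characteristic zero.

  Non-singular invariant cubic forms make up a connected family, and
  terms of higher order do not change the Milnor fiber. So this
  representation is the same as for $\sum z_i^3$. By the
  Thom--Sebastiani theorem, it is $(\Cc^2)^{\otimes r}\otimes\sgn$.
  Therefore $h(\Phi_{0,\zeta'})=\dim\Sym^r\Cc^2=r+1$.
  Applying~\eqref{eq-cone} to $\tilde f(z,0)$ gives $h(H^*_0(V))\ll r$.

  Next let $\zeta$ be the generic point of the $t$-axis in
  characteristic $p$. Then $\Phi_{0,\zeta}$ is the stalk at $0$ of
  $\Phi_t\Ql{}_{,V'}$, a complex supported at $0$. The exact sequence
  gives $h(\Phi_{0,\zeta})\leq r+1$. Taking local cohomology
  in~\eqref{eq-cone}, we get $h(H^*_0(V'))\leq h(H^*_0(V))+2(r+1)$.
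\end{proof}

Below, we use that the multiplicity of the sign character can only
increase on restriction to a subgroup.

\subsection{The interior}

\begin{lemma}\label{lm-int}
  We have $h(H^*_c(Y,\mcN))\ll n$.
\end{lemma}

\begin{proof}
  The invariant $1$-forms on $J$ restrict to the sections of
  $\Omega_C(\mfm)$, whose divisors are the fibers of $\varphi$. A point
  $x\in Y$ is thus critical for $\pi$ exactly when all the $x_i$ lie in
  one fiber of $\varphi$.

  Let $x$ be such a point. Choose a basis $\omega_1,\omega_2$ of
  invariant forms with $\omega_2$ vanishing on this fiber. Choose local
  coordinates $s_1,s_2$ on $J^n$, centered at $m\kappa$, with
  $ds_j=\omega_j$ at that point. Then $Z_1=\{s_1\circ\pi=0\}$ is smooth
  of dimension $n-1$ at $x$, and $Y$ is the zero locus of
  $f=s_2\circ\pi$ on $Z_1$. On the curve $s_1=0$, the form $ds_2$ is a
  unit times $\omega_2$. Hence
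  \begin{equation}\label{eq-df}
    df=(\text{unit})\cdot\sum_i\omega_2(x_i)\quad\text{on }Z_1.
  \end{equation}

  \textbf{Case 1.} \emph{The fiber consists of two points
    $w\neq\iota w$.} Put $\eps_i=1$ if $x_i=w$, and $\eps_i=-1$
  otherwise. Use the pullback of one local parameter on $\Pp^1$ at both
  points. Since $\iota^*\omega_j=-\omega_j$, the tangent space of $Z_1$
  is $\sum\eps_i\xi_i=0$. By~\eqref{eq-df}, the Hessian of $f$ is
  proportional to $\sum\eps_i\xi_i\xi_i'$. The tangent space is the
  orthogonal of $(1,\dots,1)$ for this form, so the Hessian has corank
  at most $1$ on it. As $n-2$ is even, Lemma~\ref{lm-node} applies.

  Thus $\mcN_x=0$ unless $x$ is a non-isolated singular point of $Y$.
  The critical points near $x$ are obtained by moving $w$, and their
  image under $\pi$ is $(\sum\eps_i)w$ plus a constant. Since $g\geq1$,
  this is independent of $w$ only if $\sum\eps_i=0$.

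  The points with $\sum\eps_i=0$ form disjoint curves, permuted
  transitively by $\Sg_n$. Each is isomorphic to $X$ minus the
  ramification points of $\varphi$. Along such a curve, $\mcN$ has two
  non-zero cohomology sheaves. Both are given by the primitive
  cohomology of the transversal quadric, which is spanned by the
  difference of its two rulings.

  These sheaves are constant. Indeed, on the curve where
  $x_1=\dots=x_m=w$, the normal directions in the subvariety
  $\{x_{m+i}=\iota x_i\}\simeq X^m$ of $Y$ form a maximal isotropic
  subspace, and this singles out one ruling. So $H^*_c$ of each curve
  with coefficients in $\mcN$ has bounded dimension. By Frobenius
  reciprocity, their union contributes $O(1)$.

  \medskip
  \textbf{Case 2.} \emph{The fiber is a ramification point $w$.} There
  are at most six such points $x$. Let $u_i$ be the value at $x_i$ of a
  uniformizer at $w$, and let $e_j$ be the elementary symmetric
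  functions of the $u_i$. The tangent space of $Z_1$ is $e_1=0$, and $f$
  is a power series in $e_2,\dots,e_n$. Thus
  $f=\alpha e_2+\beta e_3+O(u^4)$.

  On $e_1=0$, we have $de_2=-\sum u_idu_i$ and $de_3=\sum u_i^2du_i$.
  The form $\omega_2$ vanishes to order exactly $2$ at $w$.
  So~\eqref{eq-df} gives $\alpha=0$ and $\beta\neq0$.

  Choose $\tau\in\bar k\setminus\Ff_{p^2}$. Then $u_1,\dots,u_{n-2}$ and
  $t=u_n-\tau u_{n-1}$ are coordinates on $Z_1$. We claim that the cubic
  $e_3$ is non-singular on $\{e_1=t=0\}$. At a non-zero singular point,
  there is $c$ with
  \[
    u_i^2=c\quad(i\leq n-2),\qquad u_n^2+\tau u_{n-1}^2=(1+\tau)c.
  \]
  If $u_{n-1}=0$, these force $u=0$. So we may take $u_{n-1}=1$ and
  $u_n=\tau$. The numbers $u_1,\dots,u_{n-2}$ are equal up to sign and
  have sum $-(1+\tau)$, so they are $\Ff_p$-multiples of $1+\tau$.
  Therefore $e_3=\gamma(1+\tau)^3-\tau(1+\tau)$ with $\gamma\in\Ff_p$.
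  This is non-zero since $\tau\notin\Ff_{p^2}$, which proves the claim.

  Lemma~\ref{lm-cubic}, with $r=n-2$, now gives $h(\mcN_x)\ll n$.
\end{proof}

\subsection{The boundary}

\begin{lemma}\label{lm-bd}
  If $g=1$, then $h(H^*(\bar Y\setminus Y,\mcN))\ll n$.
\end{lemma}

\begin{proof}
  By~\eqref{eq-cone}, $\mcN$ vanishes wherever $\mcF$ is locally acyclic
  over $G$. Near an exceptional divisor, write $u_i=tw_i$, where $t$ is
  one of the $u_j$. After rescaling the $u_i$ if $b=3$, this divisor is
  the hyperplane $\sum w_i=0$ in $\Pp^{n-1}$. Away from the exceptional
  divisors, put $w_i=u_i$ and $t=1$.

  Consider first a point on the strict transform of a divisor $u_i=0$.
  Absorb the regular factor or summand of $F$ into $w_i$. Then $F$
  becomes a monomial in the boundary coordinates in which $w_i$ has
  exponent $\pm1$, or it becomes $t^{-1}\sum1/w_j$, the sum being over
  the $w_j$ which vanish at the point. The group $G$ acts on this local
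  model, with $w_i\in\Pp^1$, by $w_i\mapsto c^{\pm1}w_i$ or by
  $1/w_i\mapsto1/w_i+ct$. The action preserves the boundary and makes
  $F$ equivariant. So $(\bar Z,\mcF)$ is \'etale locally a constant
  family over $G$, and $\mcN$ vanishes.

  We are left with points where $t=0$ and all $w_i$ are non-zero. Near
  them, $\mcF$ is the kernel of the restriction from $\Ql{}_{,\bar Z}$
  to the boundary $\{t=0\}$.

  \medskip
  \textbf{Case 1: $b=3$.} Here $F$ is $t^{\sum\eps_i}$ times a unit.
  Such a point lies under $\bar Z$ only if $\sum\eps_i=0$ as an integer,
  and then $\bar Z=A'$ locally. On the exceptional divisor, $F$ is a
  constant times $\prod w_i^{\eps_i}$. Its only critical point is
  $w=\eps$, and the Hessian there is proportional to the form
  \begin{equation}\label{eq-hess}
    \sum\eps_i\xi_i\xi'_i\quad\text{on}\quad
    \Bigl\{\sum\xi_i=0\Bigr\}\Big/\langle\eps\rangle
    =\eps^\perp/\langle\eps\rangle,
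  \end{equation}
  which is non-degenerate. At all other points, both $A'$ and the
  boundary are smooth over $G$. The critical points form one
  $\Sg_n$-orbit, and the stalks of $\mcN$ there have bounded dimension
  by Lemma~\ref{lm-node}.

  \medskip
  \textbf{Case 2: $b=2$.} Take $m\kappa$ as the origin of $G$. Here
  $F=f/t$, with $f$ regular and $f|_{t=0}=\sum1/w_i$. So
  $\bar Z=\{f=ct\}$, where $c$ is the coordinate on $G$, and
  $\bar Y=\{f=0\}$. The boundary is the constant family $V\times G$,
  where $V=\{f=t=0\}$. Over the smooth points of $V$, the map
  $\bar Z\to G$ is smooth. So only the singular points $z$ of $V$
  matter. They are the points $w=\eps\in\{\pm1\}^n$ with $\sum\eps_i=0$
  in $\bar k$, and they form at most $n+1$ orbits.

  We claim that, for any group of permutations fixing $z$,
  \begin{equation}\label{eq-bd}
    h(\mcN_z)\ll1+h(H^*_z(\bar Y))+h(H^*_z(V)).
  \end{equation}
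  Since the boundary family is constant, $\mcN$ is the cone of
  $\Ql\to i^!\Ql{}_{,\bar Z}[2]$. As $i^!\Dd_{\bar Z}=\Dd_{\bar Y}$, it
  suffices to bound the cone $\mcN'$ of $\Ql\to\Dd_{\bar Z}[2-2n]$.

  Locally, $\bar Z$ is open in the blow-up $\beta$ of $A'$ along $V$.
  This blow-up has an isolated singular point on
  $\beta^{-1}(z)\simeq\Pp^1$ and is smooth elsewhere on that fiber, so
  $\mcN'$ is punctual. The exceptional divisor is a $\Pp^1$-bundle over
  $V$. Hence $R\beta_*\Ql$ is an extension of $\Ql{}_{,V}[-2]$ by $\Ql$,
  and dually $R\beta_*\Dd$ is an extension of $\Dd_{A'}$ by $\Dd_V[2]$.
  Taking stalks at $z$, the sign part of $\mcN'$ has dimension at most
  $3+h(H^*_z(V))$. This proves~\eqref{eq-bd}.

  If $p$ is odd, the Hessian of $\sum1/w_i$ at $z$ is
  twice~\eqref{eq-hess}. By Lemma~\ref{lm-node} and~\eqref{eq-bd} for
  the trivial group, each orbit contributes $O(1)$.

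  If $p=2$, there is a single point, namely $w=(1,\dots,1)$. Use the
  coordinates $t=u_{n-1}$ and $z_i=w_i-1$ for $i\leq n-2$, and put
  $s=\sum z_i$. Then $w_n=1+s$ on $t=0$, and
  \[
    f(z,0)=\sum z_i^3+s^3+O(z^4).
  \]
  The partial derivatives $(z_i+s)^2$ of this cubic all vanish only if
  every $z_i$ equals $s$. In that case $s=(n-2)s=0$. So the cubic is
  non-singular, and Lemma~\ref{lm-cubic} with~\eqref{eq-bd} for
  $\Sg_{n-2}$ gives a contribution $O(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-betti}]
  The vanishing is Proposition~\ref{pr-van}, and the bound in degree
  $n-2$ is Proposition~\ref{pr-rank}. The bound in degree $n-1$ follows
  from~\eqref{eq-N} and Lemmas~\ref{lm-int} and~\ref{lm-bd}.
\end{proof}

\section{A complement on independent sets}

\begin{proposition}\label{pr-ind}
  Let $q=2^r$ with $r\geq3$ odd, let $C$ be the elliptic curve
  $y^2+y=x^3$, and let $\mfm=2(\infty)$. For a suitable $\delta$, the
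  jacobian graph has independence number $\asymp N^{3/4}$.
\end{proposition}

\begin{proof}
  The upper bound follows from the expander mixing lemma, since the
  non-trivial eigenvalues are $O(\sqrt q)$.

  For a divisor $D$ on $X$, let $\xi(D)\in k$ be the sum of the
  $x$-coordinates of its geometric points, with multiplicity. The
  uniformizer $u=x/y$ at infinity satisfies $x=u^{-2}+O(u)$. If
  $f=1+cu+O(u^2)$, then $df/f=(c+c^2u+O(u^2))du$ in characteristic $2$.
  The residue theorem for $x\,df/f$ gives $\xi(\divv f)=c^2$. So $\xi$
  is defined on ray classes and maps $J(k)$ onto $k$. Choose $\delta$
  with $\xi(\delta)=1$.

  The function $Q(v)=\Tr_{k/\Ff_2}(v^3)$ is a quadratic form over
  $\Ff_2$. It vanishes on the $x$-coordinates of points of $X(k)$, and
  $Q(1)=1$. The orthogonal of $1$ contains a subspace $V$ of dimension
  at least $(r-3)/2$ on which $Q$ vanishes. Then $Q=1$ on $1+V$. Hence
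  the subgroup $\xi^{-1}(V)$ of $J(k)$ contains no class $(w)-\delta$
  with $w\in X(k)$. It is therefore an independent set, of size
  $N|V|/q\gg N^{3/4}$.
\end{proof}

\end{document}
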